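# How much of a manifold is encoded in the poset of its regions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roberts, Ruzzi and Vasselli showed that a suitable base of a manifold, regarded as an abstract poset, determines the flat principal bundles. We show that a base of relatively compact simply connected sets determines the manifold up to homeomorphism in dimensions at most 3. In dimension 4 it determines the homotopy type, hence all principal bundles. In dimensions at least 5, any two closed manifolds with the same fundamental group have isomorphic bases of this kind. We find the corresponding sharp thresholds for bases of k-connected sets, for every k.

## 1. Introduction

Manifolds are smooth, connected, Hausdorff, second countable, of positive dimension and without boundary. Fix an integer k ≥ 0. A **k-base** of M is a base for its topology consisting of nonempty k-connected open sets, ordered by inclusion. It is **bounded** if its members are relatively compact. Two manifolds have the same **k-type** if their k-th Postnikov sections are homotopy equivalent. For k = 1 this means that their fundamental groups are isomorphic.

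### Previous results

Roberts, Ruzzi and Vasselli [RRV] ask to what extent the topology of spacetime is encoded in such a poset K. Their comparison theorem (Theorem 8.2 of the arXiv version), for the poset of contractible open sets, is

$$H^1(K,G)\cong \operatorname{Hom}(\pi_1M,G)/\text{conjugation}\cong H^1_{lc}(M,G).$$

Thus K determines the flat G-bundles. They note that the map from H¹_lc(M,G) to the set H¹(M,G) of classes of all principal bundles is in general neither injective nor surjective. The strongest related results I know are the following.

* A 1-base determines π₁M (Ruzzi [Ru]), and with it first homology and the K-theory of flat bundles [RRV2].
* The nerve of a base of contractible sets is weakly equivalent to M (McCord [Mc]). The homotopy colimit form of this theorem (Dugger and Isaksen [DI]) shows that the nerve of a k-base has the k-type of M.
* The sheaf topos of an n-manifold has no proper (n−1)-pure subtopos (Hemelaer [He], extending work of Bunge and Funk).

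The nerve cannot give more than the k-type in general. For example, the base of all simply connected open subsets of a closed simply connected 4-manifold has a greatest element, so its nerve is contractible. We shall see that this poset nevertheless determines the manifold up to homeomorphism.

### New results

**Theorem A (rigidity).** *Let φ: K → L be an order isomorphism between k-bases of manifolds M and N, of dimensions n and m.*

1. *M and N have the same k-type, and min(n, 2k+3) = min(m, 2k+3).*
2. *If n ≤ k+1, or if n = k+2 and both bases are bounded, there is a unique homeomorphism H: M → N with φ(U) = H(U) for all U ∈ K.*
3. *If n = k+3, k ≥ 1, and both bases are bounded, then M and N are homotopy equivalent.*

Let R_k(M) be the k-base of all k-connected regular open subsets of M. (A set is regular open if it is the interior of its closure.)

**Theorem B (flexibility and sharpness).**

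1. *If M and N have the same k-type and both have dimension at least 2k+3, then R_k(M) ≅ R_k(N). Moreover, ℝⁿ and ℝᵐ have isomorphic bounded k-bases whenever n, m ≥ 2k+3.*
2. *For every n ≥ k+4 there are closed n-manifolds that have isomorphic k-bases but are not homotopy equivalent.*
3. *For every n ≥ k+3, the poset R_k(Sⁿ) has an automorphism that is not induced by a homeomorphism.*
4. *For every n ≥ k+2, R_k(Sⁿ) ≅ R_k(ℝⁿ). So the boundedness hypotheses in Theorem A cannot be dropped.*

Say that bases of a given kind *determine* an invariant if manifolds with isomorphic bases of that kind always share it. Then bounded k-bases determine the dimension of n-manifolds exactly when n ≤ 2k+2. They determine the homotopy type exactly when n ≤ min(k+3, 2k+2).

The case k = 1 is the setting of [Ru] and [RRV2].

**Corollary C.**

* *In dimensions at most 3, bounded 1-bases determine M up to homeomorphism.*
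* *In dimension 4, they determine the dimension and the homotopy type. Hence they determine the whole map H¹_lc(M,G) → H¹(M,G), for every topological group G. They determine a closed simply connected M up to homeomorphism.*
* *Two manifolds of dimensions at least 5 have isomorphic 1-bases if and only if their fundamental groups are isomorphic. In particular H¹(M,U(1)) is not determined, as S⁵ and S²×S³ show.*

The corollary follows from Theorems A and B, homotopy invariance of bundles, and Freedman's theorem [F] that homotopy equivalent closed simply connected smooth 4-manifolds are homeomorphic.

A base of contractible sets is a k-base for every k. By A(2), the poset in the comparison theorem of [RRV] therefore determines M up to homeomorphism in every dimension.

The k-type statement in A(1) is known. The case n ≤ k+1 of A(2) is a poset counterpart of Hemelaer's theorem. The principal new results are the case n = k+2 of A(2), Theorem A(3), Theorem B(1), and the exact thresholds. I do not know whether A(3) always holds with "homeomorphic" in its conclusion. By B(3), such a homeomorphism could not in general induce φ.

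**Conventions.** Every manifold is given a complete Riemannian metric of injectivity radius greater than 10; such metrics exist by [MN]. Two maps at distance less than 10 are then homotopic along shortest geodesics, and the homotopy is proper if one of the maps is. Triangulations are smooth, and M^(j) denotes the j-skeleton. The *carrier* of a point is the smallest closed simplex containing it. Two maps are *𝒰-close* if, at each point, their values lie in a common member of the cover 𝒰.

## 2. Cores

The first lemma belongs to the standard theory of locally homotopy negligible sets, due to Eilenberg and Wilder and to Toruńczyk [T1].

**Lemma 2.1.** *For X ⊂ M the following are equivalent.*

1. *M has a base of open sets B for which B∩X is nonempty and k-connected.*
2. *Let P be a locally finite complex of dimension at most k+1, P₀ a subcomplex, and u: P → M a map with u(P₀) ⊂ X. For every open cover 𝒰 of M there is a map v: P → X that is 𝒰-close to u and equals u on P₀.*
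3. *For every open U ⊂ M, the pair (U, U∩X) is (k+1)-connected.*

*Proof.* Assume (1). Choose covers 𝒰₀, …, 𝒰_{k+1} by sets B as in (1), such that 𝒰_j star-refines 𝒰_{j+1} and 𝒰_{k+1} refines 𝒰. Subdivide P so that u maps each simplex into a member of 𝒰₀.

Put v = u on P₀. Extend v over the skeleta so that, for each j-simplex σ, the set u(σ)∪v(σ) lies in a member of 𝒰_j. This is possible for vertices because X is dense. If σ is a (j+1)-simplex, then u(σ)∪v(∂σ) lies in some B ∈ 𝒰_{j+1}. Since j ≤ k, the map v extends over σ inside B∩X. This proves (2).

Short geodesic homotopies give (2) ⇒ (3), and coordinate balls give (3) ⇒ (1). ∎

We call such an X a **k-core** of M. We use three properties.

**(C1)** A k-core X is dense. For U open, the inclusion U∩X → U is a bijection on π_i for i ≤ k.

**(C2)** The complement of a closed submanifold or subpolyhedron of codimension at least k+2 is a k-core, by general position.

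**(C3)** A countable intersection X of open k-cores X_j is a k-core.

To prove (C3), take u: (Dⁱ, ∂Dⁱ) → (U, U∩X) with i ≤ k+1. The maps Dⁱ → U agreeing with u on the boundary form a completely metrizable space. Those with image in X_j form a dense open subset. By Baire's theorem, u is approximated rel boundary by maps into X. This gives condition (3).

We also need a standard fact about covering dimension.

**Lemma 2.2.** *Let M be triangulated and let A ⊂ M have dim A ≤ j. Then some open neighbourhood of A has a map ρ to M^(j) that moves each point within its carrier. If A is closed, there is a map r: M → M that moves each point within its carrier and sends a neighbourhood of A into M^(j).*

*Proof.* Shrink the cover of A by open vertex stars St(v) to a relatively open cover {A_v} of multiplicity at most j+1. The open sets

$$O_v=\{x\in \operatorname{St}(v):\operatorname{dist}(x,A_v)<\operatorname{dist}(x,A\setminus A_v)\}$$

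cover A and also have multiplicity at most j+1. A partition of unity {ψ_v} subordinate to them gives ρ(x) = Σ ψ_v(x)v. To obtain r, interpolate linearly between ρ and the identity with a cutoff function. ∎

## 3. Order isomorphisms are homeomorphisms of cores

Let X ⊂ M and Y ⊂ N. Call a homeomorphism h: X → Y **bounded** if a subset of X is relatively compact in M exactly when its image is relatively compact in N.

**Theorem 3.1.**

1. *For every order isomorphism φ: K → L of k-bases of M and N, there is a homeomorphism h: X → Y of k-cores such that h(U∩X) = φ(U)∩Y for all U ∈ K. If both bases are bounded, so is h.*
2. *Conversely, every homeomorphism h: X → Y of k-cores induces an isomorphism φ: R_k(M) → R_k(N) satisfying the same formula. If h is bounded, φ restricts to an isomorphism of bounded k-bases.*

*Proof of (1).* Regard K as an abstract poset. Write M_a and N_a for the open sets corresponding to a ∈ K. For a down-set S ⊂ K, put M_S = ⋃_{a∈S} M_a, and define N_S likewise. Because we are dealing with bases,

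$$M_{S\cap S'}=M_S\cap M_{S'},\qquad N_{S\cap S'}=N_S\cap N_{S'}. \tag{1}$$

We use the following theorem [DI, Corollary 1.4]. Suppose every finite intersection of members of an open cover is a union of members. Then the homotopy colimit of the cover, over its inclusion poset, is weakly equivalent to the space.

Thus M_S is weakly equivalent to hocolim_{a∈S} M_a. Each map M_a → point is (k+1)-connected, and homotopy colimits preserve the connectivity of maps. So the projection of this homotopy colimit to the nerve |S| is (k+1)-connected. The same holds for N, and therefore

$$M_S\text{ is }k\text{-connected}\iff |S|\text{ is }k\text{-connected}\iff N_S\text{ is }k\text{-connected}. \tag{2}$$

Call a down-set S **full** if, for every a ∈ K, the nerve of {b ∈ S : b ≤ a} is nonempty and k-connected. This is a purely order-theoretic condition. By (1), (2) and Lemma 2.1,

$$S\text{ is full}\iff M_S\text{ is a }k\text{-core}\iff N_S\text{ is a }k\text{-core}.$$

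In particular, by (1) and (C3), the intersection of two full down-sets is full.

Put S₀ = K. Given a full down-set S_j, define down-sets

$$A_j=\{a:\operatorname{diam}M_a<2^{-j},\ \overline{M_a}\subset M_{S_j}\},\qquad B_j=\{a:\operatorname{diam}N_a<2^{-j},\ \overline{N_a}\subset N_{S_j}\}.$$

They are full, because M_{A_j} = M_{S_j} and N_{B_j} = N_{S_j}. Hence S_{j+1} = A_j∩B_j is full. By (C3), X = ⋂ M_{S_j} and Y = ⋂ N_{S_j} are k-cores.

Write F_x = {a : x ∈ M_a} and F′_y = {a : y ∈ N_a}. For x ∈ X, the set F_x is downward directed and meets every S_j. By completeness, the closures of the sets N_a with a ∈ F_x have exactly one common point, which we call h(x). Taking a ∈ F_x∩S_{j+1} shows that h(x) ∈ N_{S_j}. So h(x) ∈ Y.

If h(x) ∈ N_b, then N_a ⊂ N_b for any a ∈ F_x with N_a small enough. Then a ≤ b, so x ∈ M_b. This proves F′_{h(x)} ⊂ F_x.

Symmetrically, we obtain h′: Y → X with F_{h′(y)} ⊂ F′_y. Then F_{h′h(x)} ⊂ F_x, which forces h′h(x) = x. Likewise hh′ is the identity. Consequently F′_{h(x)} = F_x, that is,

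$$h(M_a\cap X)=N_a\cap Y\quad\text{for all }a. \tag{3}$$

In particular h is a homeomorphism. If the bases are bounded, then h is bounded, because each compact set is covered by finitely many basic sets.

*Proof of (2).* Since X is dense, U ↦ U∩X is an order isomorphism from the regular open sets of M to those of X. The same holds for Y in N. By (C1), these isomorphisms preserve and reflect k-connectedness. Composing them with h gives φ. Finally, U and U∩X have the same closure. So if h is bounded, φ matches the relatively compact members of the two posets. ∎

## 4. Proof of Theorem A(1) and A(2)

In this section and the next, h: X → Y is the homeomorphism given by Theorem 3.1(1).

### The k-type and the dimension

By (C1), M, X, Y and N have the same k-type.

For the dimension we use the van Kampen–Flores theorem in the following form. *If P is the ⌈n/2⌉-skeleton of the simplex Δ^{n+2}, every map w: P → ℝⁿ identifies two points lying in disjoint faces.*

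We recall its deduction from the topological Radon theorem, following [BFZ]. Extend w over Δ^{n+2}. By the Radon theorem, the map (w, dist(·,P)): Δ^{n+2} → ℝ^{n+1} identifies two points with disjoint carriers. One of the carriers has dimension at most ⌈n/2⌉. So one of the points lies in P, and therefore both do.

Now suppose that n < m and n ≤ 2k+2. Choose a with M_a inside a chart. As a proper subset of ∂Δ^{n+2} ≅ S^{n+1}, the complex P embeds in ℝ^{n+1}, and hence in N_a. Since dim P ≤ k+1, Lemma 2.1 approximates this embedding by a map into N_a∩Y under which disjoint faces still have disjoint images. Composing with h⁻¹ gives a map P → M_a ⊂ ℝⁿ with the same property, a contradiction. By symmetry, A(1) follows.

In particular, m = n in A(2) and A(3).

### The case n ≤ k+1

By degree theory, every map sufficiently close to the inclusion of a closed coordinate n-ball covers the centre of the ball. Lemma 2.1(2) therefore shows that the only k-core of M is M itself, and likewise for N. So H = h is the required homeomorphism. In all cases H is unique, because {H(x)} = ⋂_{a∈F_x} N_a.

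*Remark.* In this case there is an explicit reconstruction. The points of M are the filters of K that are minimal among those meeting every full down-set, and the basic open sets are {F : a ∈ F}.

Indeed, each F_x meets every full S, because M_S = M. If a filter F contains no F_x, choose a_x ∈ F_x∖F for every x. The down-set generated by the a_x is full and misses F. Finally, F_x ⊂ F_{x′} only if x = x′.

### The closure of the graph

From here to the end of Section 5, h is bounded. Let Γ ⊂ M×N be the closure of its graph. For a relation such as Γ, we write Γ(A) for the image of a set A and Γ⁻¹ for the transpose.

**(G1)** Both projections of Γ are proper and surjective.

Indeed, if a compact set A lies in a relatively compact open set U, then Γ(A) lies in the compact closure of h(U∩X). A proper map with dense image is onto. In particular, Γ sends closed sets to closed sets, and {x : Γ(x) ⊂ V} is open whenever V is open.

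**(G2)** Γ(x) = {h(x)} for x ∈ X, and Γ⁻¹(y) = {h⁻¹(y)} for y ∈ Y. Consequently Γ(M∖X) ⊂ N∖Y.

This follows from the continuity of h and h⁻¹.

### The case n = k+2

Suppose that Γ(x) contains distinct points y and y′. Then x ∉ X.

Take a chart ℝⁿ ⊂ N centred at y and omitting y′. Since n−1 = k+1, the inclusion of its unit sphere can be approximated by a map into Y that still has winding number 1 about y. The image Σ of this map is compact. The component of y in ℝⁿ∖Σ is bounded, so Σ separates y from y′ in N.

The compact set h⁻¹(Σ) ⊂ X misses x, so it misses an open ball U about x. By (C1), h(U∩X) is a connected subset of N∖Σ. Its closure contains both y and y′, a contradiction.

So the projection Γ → M is a proper bijection, hence a homeomorphism. By symmetry, so is Γ → N. Thus h extends to a homeomorphism H: M → N.

It remains to check that H(M_a) = N_a. Given y ∈ H(M_a), choose b such that y ∈ N_b and the closure of N_b lies in H(M_a). By (3),

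$$H(M_b)\subset\overline{h(M_b\cap X)}\subset\overline{N_b}\subset H(M_a).$$

Hence b ≤ a and y ∈ N_a. The reverse inclusion follows by symmetry. This proves A(2). ∎

## 5. Proof of Theorem A(3)

Now n = m = k+3 ≥ 4, and h need not extend continuously. We show that the fibres of Γ are at most one-dimensional, deduce that Γ can be approximated by graphs of maps, and prove that suitable approximations are homotopy equivalences. Each lemma also holds with M and N exchanged.

**Lemma 5.1.** *Let A be a closed subset of M disjoint from X. Then dim A ≤ 1. If A is compact, every open neighbourhood V of A contains an open neighbourhood V′ such that every map Sʲ → V′ with j ≥ 2 is null-homotopic in V.*

*Proof.* For U open, the pairs (U, U∩X) and (U∖A, U∩X) are both (n−2)-connected. The homology sequence of the triple gives H_{n−2}(U, U∖A) = 0.

To bound the dimension, we may assume by the countable sum theorem that A is compact and lies in a chart ℝⁿ. For closed B ⊂ A, Alexander duality gives

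$$\check H^2(A,B)\cong H_{n-2}(\mathbb R^n\setminus B,\ \mathbb R^n\setminus A)=0.$$

So restriction from A to B is onto in first Čech cohomology, and every map B → S¹ extends over A. This extension property characterizes dim A ≤ 1 [HW, Chapter VI].

For the second statement, triangulate M so finely that the union Q of the closed simplices meeting A lies in V. Take ρ from Lemma 2.2 with j = 1, and let V′ ⊂ Q be an open neighbourhood of A on which ρ is defined. The inclusion of V′ is homotopic in Q to a map into the graph Q^(1). Graphs have no higher homotopy groups. ∎

**Lemma 5.2.** *Suppose open sets U_x ∋ x and V_x ⊃ Γ(x) are given for all x ∈ M. Then there are closed sets D_i whose interiors cover M, points x_i, and an open neighbourhood Ω of Γ, such that D_i ⊂ U_{x_i} and Ω(D_i) ⊂ V_{x_i}.*

*Proof.* By (G1), we may shrink U_x so that Γ(U_x) ⊂ V_x. Choose a locally finite closed refinement {D_i} of {U_x} whose interiors cover M. Let Ω be the complement of the closed set ⋃ D_i×(N∖V_{x_i}). ∎

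The next proof adapts the skeleton induction familiar from the theory of cell-like relations [An].

**Lemma 5.3 (approximation).** *Let Ω be an open neighbourhood of Γ. There are a triangulation of M with (n−2)-skeleton P, a map γ: P → X at distance less than 1 from the inclusion, and a map f: M → N with graph in Ω, such that f|P = hγ.*

*Proof.* We first find an open neighbourhood Ω′ ⊂ Ω of Γ and an open cover of M with the following property.

(∗) If a simplex σ ⊂ M of dimension at least 3 lies in a member of the cover, then every map ∂σ → N with graph in Ω′ extends to a map σ → N with graph in Ω.

Since Γ(x) is compact, there are open sets U_x ∋ x and V_x ⊃ Γ(x) with U_x×V_x ⊂ Ω. By (G2), Γ(x) is either a point or a compact subset of N∖Y. By Lemma 5.1, it has an open neighbourhood V′_x ⊂ V_x such that spheres of dimension at least 2 in V′_x contract in V_x.

Apply Lemma 5.2 to the sets U_x and V′_x, obtaining closed sets D_i and a neighbourhood Ω′ ⊂ Ω. If σ ⊂ D_i, a map ∂σ → N with graph in Ω′ takes values in V′_{x_i}. It therefore extends over σ with values in V_{x_i}. This proves (∗).

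Repeat the construction with Ω′ in place of Ω, obtaining Ω″ ⊂ Ω′ and a second cover. Triangulate M subordinately to both covers.

By (G1), M is covered by open sets W of diameter less than 1 with W×Γ(W) ⊂ Ω″. Since dim P = k+1, Lemma 2.1 gives a map γ: P → X that is close to the inclusion with respect to this cover. Then hγ has graph in Ω″. Use (∗) to extend it over the (n−1)-simplices with graph in Ω′, and then over the n-simplices with graph in Ω. Both steps apply because n−1 ≥ 3. ∎

Consider the relation

$$T=\{(x,x')\in M\times M:\Gamma(x)\cap\Gamma(x')\ne\varnothing\}.$$

It is reflexive and symmetric. By (G1) it is closed and its projections are proper. By (G2), T(x) = {x} for x ∈ X. Symmetry then gives T(M∖X) ⊂ M∖X.

**Lemma 5.4.** *There is an open neighbourhood Θ of T with the following property. Let e: M → M be a proper map with graph in Θ. Suppose that e is at distance less than 2 from the inclusion on the (n−2)-skeleton P of some triangulation. Then e is a homotopy equivalence.*

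*Proof.* **Step 1: the choice of Θ.** Let Z be the set of x for which some x′ ∈ T(x) satisfies dist(x,x′) ≥ 1. Both Z and T(Z) are closed and disjoint from X.

Fix a triangulation of M with simplices of diameter less than 1, and let Λ be its 1-skeleton. By Lemmas 5.1 and 2.2, there are an open set V ⊃ T(Z) and a map r: M → M such that r(V) ⊂ Λ and dist(r(x),x) < 1 for all x. Choose an open set U ⊃ Z whose closure Ū satisfies T(Ū) ⊂ V. In particular U ⊂ V.

There is a closed *connected* set C with M∖U ⊂ C ⊂ M∖Z. To construct it, take a locally finite cover of M by relatively compact open coordinate balls B_i, and compact sets E_i ⊂ B_i that still cover M. Choose a point of X in each nonempty B_i∩B_j. The open set B_i∖Z is connected, since it contains the dense connected set B_i∩X. So it contains a compact connected set C_i that contains E_i∖U and all the chosen points lying in B_i. Take C = ⋃ C_i.

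Let Θ be the set of pairs (x,x′) satisfying both conditions

$$x\in C\ \Rightarrow\ \operatorname{dist}(x,x')<1,\qquad\qquad x\in\overline U\ \Rightarrow\ x'\in V.$$

This is an open set containing T.

**Step 2: the degree.** Let e be as in the statement, and put v = r∘e. On C we have dist(r(x),v(x)) < 3. Outside C, both r and v take values in Λ.

Choose λ: M → [0,1] equal to 1 on C and supported in the open set where dist(r(x),v(x)) < 3. Move v(x) towards r(x) by the fraction λ(x) of the shortest geodesic. This gives a map v′ that is properly homotopic to e and equals r on C.

Outside C, both r and v′ take values in the union J of the geodesic segments of length at most 3 with both endpoints in Λ. The set J is a locally finite union of smooth images of compact subsets of [0,1]³. It is therefore closed, and it has measure zero because **n ≥ 4**. Choose an open ball O disjoint from J. Then r and v′ have the same preimage of O. This preimage lies in C, so the two maps agree on it.

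Suppose M is orientable. The degree of a proper map can be computed over O, and r is properly homotopic to the identity. Hence deg e = deg v′ = deg r = 1.

Suppose M is not orientable. Since P contains the 2-skeleton, e induces the identity on π₁M up to conjugation. So e and v′ lift to the orientation double cover, and the lifts commute with the deck involution. Take the lift of r that is properly homotopic to the identity, and a lift of v′ that agrees with it at one point over C. Since C is connected, the two lifts agree over all of C. Computing over O shows that they have the same degree. So the lifts of e have degree ±1.

In both cases e is an isomorphism on π₁. A lift ẽ of e to the universal cover M̃ is therefore a pullback, along a covering, of a proper map of degree ±1. So ẽ is proper and has degree ±1.

**Step 3: homology.** Let P̃ be the preimage of P in M̃. Choose ẽ so that the lifted geodesic homotopy joins ẽ|P̃ to the inclusion. This homotopy is proper.

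For i ≤ n−2, the map H_i(P̃) → H_i(M̃) is onto. So ẽ induces the identity on H_i(M̃).

For j = 0, 1, restriction of compactly supported cohomology from M̃ to P̃ is injective in degree j. So ẽ fixes every compactly supported class c of degree j. With [M̃] the locally finite fundamental class, we get

$$\tilde e_*(c\frown[\tilde M])=\tilde e_*(\tilde e^*c\frown[\tilde M])=c\frown\tilde e_*[\tilde M]=\pm\,c\frown[\tilde M].$$

By Poincaré duality, ẽ induces ± the identity on H_{n−1}(M̃) and H_n(M̃).

Thus e is an isomorphism on π₁ and on all homology groups of the universal cover. By Whitehead's theorem it is a homotopy equivalence. ∎

**End of the proof of A(3).** Let Θ_M and Θ_N be given by Lemma 5.4 for M and N.

For y ∈ N, the compact set Γ⁻¹(y)×Γ⁻¹(y) lies in T. So Γ⁻¹(y) has an open neighbourhood O_y with O_y×O_y ⊂ Θ_M. Apply Lemma 5.2 to Γ⁻¹ and the sets O_y. Do the same with M and N exchanged, and intersect the results. This gives an open neighbourhood Ω of Γ such that

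$$(x,y),(x',y)\in\Omega\Rightarrow(x,x')\in\Theta_M,\qquad (x,y),(x,y')\in\Omega\Rightarrow(y,y')\in\Theta_N. \tag{4}$$

Shrink Ω so that it lies in the 1-neighbourhood of Γ. By (G1) and completeness, every map with graph in Ω or in Ω⁻¹ is then proper.

Call f: M → N *admissible* if it satisfies the conclusion of Lemma 5.3 for Ω. Define admissible maps N → M in the same way, using h⁻¹ and Ω⁻¹.

*Claim. For every admissible f there is an admissible g: N → M such that gf is a homotopy equivalence.*

Write f|P = hγ. The set F = f(P) lies in Y, and it is closed in N because f is proper. Hence

$$\{(y,x):y\in F,\ \operatorname{dist}(x,h^{-1}(y))\ge1\}$$

is closed in N×M. By (G2) it misses Γ⁻¹. Remove it from Ω⁻¹ and apply Lemma 5.3. We obtain an admissible g that is at distance less than 1 from h⁻¹ on F.

On P, the map gf is at distance less than 1 from γ, hence less than 2 from the inclusion. By (4), its graph lies in Θ_M. Lemma 5.4 proves the claim.

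Choose an admissible f, and then g as in the claim. The symmetric claim gives an admissible f′ such that f′g is a homotopy equivalence. So g has both a right and a left homotopy inverse, and is a homotopy equivalence. ∎

## 6. Proof of Theorem B

Put d = k+1. The Nöbeling space ν^d is the set of points of ℝ^{2d+1} with at most d rational coordinates. A *d-dimensional Nöbeling manifold* is a Polish space locally homeomorphic to ν^d.

A space is *strongly d-universal* if every map into it from a Polish space of dimension at most d can be approximated, within any open cover, by a closed embedding.

We use two theorems of Nagórko [Na]. The characterization of ν^d itself is also due to Ageev and to Levin [Le].

**(N1)** A d-dimensional Polish space that is locally (d−1)-connected and strongly d-universal is a Nöbeling manifold.

**(N2)** Two connected d-dimensional Nöbeling manifolds are homeomorphic if some map between them induces isomorphisms on π_i for all i < d.

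Statement (N2) is the topological rigidity theorem combined with the Whitehead characterization of d-homotopy equivalences, both found in [Na].

The following model is Levin's; compare [Le, Theorem 1.2]. We include the verification.

**Lemma 6.1.** *If n ≥ 2d+1, every n-manifold M has a k-core that is a d-dimensional Nöbeling manifold.*

*Proof.* Fix a triangulation of M. Call a simplex *rational* if it lies linearly in a simplex of the triangulation and its vertices have rational barycentric coordinates. Let X be the complement of the union of all rational simplices of dimension at most n−d−1.

By (C2) and (C3), X is a k-core, so it is locally (d−1)-connected. It is a G_δ set, so it is Polish. Its intersection with each closed n-simplex embeds in the set of points of ℝⁿ with at most d rational coordinates, which has dimension d [HW]. Hence dim X ≤ d. By (N1), it remains to prove strong d-universality, which also gives dim X ≥ d.

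By Toruńczyk's Baire category criterion ([T2, Lemma 1.4]; see also [Na, Chapter 2]), it suffices to approximate by closed embeddings the maps w: P → X from countable locally finite complexes of dimension at most d.

Extend the given open cover of X to a family of open subsets of M, with union O. Triangulate O by rational simplices, subordinately to a star refinement of this family. Simplicial approximation moves w, within carriers, to a map w₁: P → O^(d). The skeleton O^(d) is closed in O, and it misses X because d ≤ n−d−1.

In the fine topology on C(P,O), each of the following conditions is open, and is dense by general position:

* a given simplex of P has image disjoint from a given rational simplex of dimension at most n−d−1;
* two given disjoint compact subpolyhedra of P have disjoint images (here we use 2d < n).

The fine topology has the Baire property. So w₁ is approximated by an injective map v: P → X such that dist(v(p),w₁(p)) → 0 as p leaves every compact set.

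Suppose that p_i leaves every compact set and v(p_i) → x ∈ X. Then w₁(p_i) → x, so x ∈ O^(d), a contradiction. Thus v is proper as a map into X, and is a closed embedding. ∎

**Proof of B(1).** Take cores X ⊂ M and Y ⊂ N from Lemma 6.1. By Lemma 2.2, the inclusion X → M is homotopic to a map X → M^(d). This map is an isomorphism on π_i for i ≤ k.

Map M^(d) to the common k-th Postnikov section of M and N. The map from N to that section is d-connected, so our map lifts up to homotopy to N. By Lemma 2.1, the lift is homotopic to a map into Y.

The composite X → M^(d) → Y is an isomorphism on π_i for i ≤ k. By (N2), X and Y are homeomorphic. Theorem 3.1(2) now gives R_k(M) ≅ R_k(N).

For the statement about Euclidean spaces, apply this construction to Sⁿ and Sᵐ. Let h: X → Y be the homeomorphism obtained, and choose p ∈ X. Then h restricts to a homeomorphism between k-cores of Sⁿ∖{p} ≅ ℝⁿ and Sᵐ∖{h(p)} ≅ ℝᵐ. The restriction is bounded, because h is continuous at p and h⁻¹ is continuous at h(p). Apply Theorem 3.1(2) again.

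**Proof of B(2).** If n is 4 or 5, then k ≤ n−4 implies k ≤ 1 and n ≥ 2k+3. So B(1) applies to Sⁿ and S²×S^{n−2}.

Let n ≥ 6 and put q = n−2. The groups π_i(S²) are nonzero for all i ≥ 2 [IMW], and evaluation π_i(SO(3)) → π_i(S²) is an isomorphism for i ≥ 3. Choose a clutching class in π_{q−1}(SO(3)) with nonzero image α ∈ π_{q−1}(S²). Let E be the corresponding smooth S²-bundle over S^q. Its homotopy sequence gives

$$\pi_{q-1}(E)\cong\pi_{q-1}(S^2)/\langle\alpha\rangle.$$

A finitely generated abelian group is not isomorphic to a proper quotient of itself. So E is not homotopy equivalent to S²×S^q.

Removing one fibre from either manifold leaves S²×ℝ^q. The fibre has codimension q ≥ k+2, so these complements are homeomorphic k-cores. Apply Theorem 3.1(2).

**Proof of B(3).** Let X be the complement in Sⁿ of a short closed geodesic arc, and Y the complement of a point. Both are homeomorphic to ℝⁿ, and both are k-cores because n−1 ≥ k+2. A homeomorphism h: X → Y therefore induces an automorphism φ of R_k(Sⁿ).

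Suppose a homeomorphism H induces φ. For x ∈ X, the point h(x) lies in φ(U) = H(U) for every basic set U containing x. So H = h on X. Then H maps the arc onto a point, which is impossible.

**Proof of B(4).** For n ≥ k+2, the space ℝⁿ = Sⁿ∖{point} is a k-core both of Sⁿ and of itself. Apply Theorem 3.1(2). ∎
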